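\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Span}{Span}

\title{A Short Proof of the Redundancy Bound for Generalized Batch Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(s,t)$-batch code serves any $t$ requests for at most $s$ distinct information symbols from pairwise disjoint sets of code symbols. Kong and Elishco introduced these codes and bounded their redundancy from below by means of an inequality for $(u,v)$-ordered-batch codes. Their proof selects a random subspace of the dual code and needs a large field.

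We give a short, self-contained proof of a stronger inequality: over every field, a $(u,v)$-ordered-batch code with $v\geq 2$, dimension $n\geq u$ and redundancy $r$ satisfies $\binom{r-v+2}{2u}\geq\binom{n}{u}$. The proof discards $v-2$ parity symbols and multiplies $2u$ recovery equations. The Kong--Elishco bounds follow with no condition on the field, which answers a question of theirs.
\end{abstract}

\section{Introduction}

Batch codes, due to Ishai et al. \cite{IKOS04}, spread the load of simultaneous requests over the servers of a storage system. In the primitive version considered here, $n$ information symbols are encoded into $N$ code symbols, one on each server, and any $t$ requests must be answered by $t$ disjoint groups of servers. If this is required only when all $t$ requests are equal, one obtains the \emph{private information retrieval (PIR) codes} of Fazeli, Vardy and Yaakobi \cite{FVY15}. Kong and Elishco \cite{KE} interpolated between the two notions with \emph{$(s,t)$-batch codes}, where the requests involve at most $s$ distinct symbols. For each of these families, the basic problem is to find the least possible redundancy $r=N-n$.

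Rao and Vardy \cite{RV16} and, independently, Wootters \cite{W16} showed that linear PIR codes need redundancy $\Omega(\sqrt n)$ once $t\geq3$. Li and Wootters \cite{LW21} raised this to $\Omega(\sqrt{tn})$ for systematic linear batch codes by studying tensor powers of the dual code. Alrabiah and Guruswami \cite{AG21} then reproved that bound with polynomials and an auxiliary class of \emph{ordered} batch codes. Kong and Elishco extended this approach to $(u,v)$-ordered-batch codes, in which each of $u$ requested symbols has $v$ recovering sets instead of two. The resulting inequality \cite[Theorem III.2]{KE} gives their lower bound for $(s,t)$-batch codes \cite[Theorem III.4]{KE}. To make use of the additional recovering sets, they choose a random subspace of the dual code and analyze it with $q$-binomial coefficients. This requires a field with at least $4u\binom nu$ elements, and they ask whether the requirement can be dropped or the bound improved \cite[Section VI, Question 1]{KE}.

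In this paper, we give a simpler proof of their theorem, which settles both parts of the question. First, we show that over every field a $(u,v)$-ordered-batch code with $u\leq n$ and $v\geq2$ satisfies
\[
\binom{r-v+2}{2u}\geq\binom nu .
\]
The argument expands a single product in two ways. It uses no dual code, no probability and no subspace counting. Second, we deduce a bound for $(s,t)$-batch codes and check that our inequalities imply those of \cite{KE}. The proof combines ideas from \cite{FVY15,RV16,LW21,AG21}, which we identify before giving it, but it relies on no result from those papers or from \cite{KE}. The constructions and the results on functional batch codes in \cite{KE} are independent of the lower bound and are not treated here.

Section \ref{sec:def} fixes the notation. Section \ref{sec:bounds} contains the proofs and a comparison with earlier work, and Section \ref{sec:concl} lists some open questions.

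\section{Definitions and Notations}\label{sec:def}

We write $[n]=\{1,\ldots,n\}$, and $\binom Ak$ for the family of $k$-element subsets of a set $A$. Throughout, $\F$ is an arbitrary field.

We describe a \emph{systematic linear code} of dimension $n$ and redundancy $r$ by its $N=n+r$ code symbols. These are linear forms
\[
y_1,\ldots,y_N\in\F[x_1,\ldots,x_n],\qquad\text{with } y_i=x_i \text{ for } i\in[n].
\]
The coordinates $n+1,\ldots,N$ are the \emph{parity coordinates}. A set $R\subseteq[N]$ is a \emph{recovering set} of $i\in[n]$ if $x_i\in\Span\{y_k:k\in R\}$. This is the usual notion, since two linear forms that agree on $\F^n$ are equal. All products are taken in the polynomial ring, so $x_i^2\neq x_i$ even when $\F=\F_2$.

\begin{definition}[\cite{KE}]
Let $1\leq s\leq t$. A systematic linear code is an \textbf{$(s,t)$-batch code} if every list of $t$ indices from $[n]$ that takes at most $s$ distinct values has pairwise disjoint recovering sets, one for each entry of the list.
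\end{definition}

With $n$ and $\F$ understood, $r(s,t)$ denotes the least redundancy of an $(s,t)$-batch code.

\section{Lower bounds on the redundancy}\label{sec:bounds}

As in \cite{AG21,KE}, we pass through ordered batch codes.

\begin{definition}[\cite{KE}]\label{def:ordered}
A systematic linear code is a \textbf{$(u,v)$-ordered-batch code} if every $I\in\binom{[n]}u$ has an ordering $i_1,\ldots,i_u$ and pairwise disjoint sets $R_{j,l}\subseteq[N]$, for $j\in[u]$ and $l\in[v]$, such that $R_{j,l}$ is a recovering set of $i_j$ and
\begin{equation}\label{eq:order}
R_{j,l}\cap\{i_1,\ldots,i_j\}=\emptyset .
\end{equation}
\end{definition}

In \cite{KE}, the last condition is expressed by asking that the digraph on $I$ with an arc $i_j\to i_k$ whenever $i_k\in\bigcup_lR_{j,l}$ be acyclic, a loop being a cycle. The two forms are equivalent, because \eqref{eq:order} says exactly that $i_1,\ldots,i_u$ is a topological ordering of this digraph.

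The link with $(s,t)$-batch codes is \cite[Proposition III.1]{KE}, for which we give a pigeonhole proof.

\begin{proposition}\label{prop:reduce}
For $1\leq u\leq s$, every $(s,t)$-batch code is a $(u,\lfloor t/u\rfloor-1)$-ordered-batch code.
\end{proposition}

\begin{IEEEproof}
Given $I\in\binom{[n]}u$, the batch property provides $\lfloor t/u\rfloor$ recovering sets for each element of $I$, all pairwise disjoint. A nonempty $K\subseteq I$ meets at most $|K|$ of these sets, so some element of $K$ has at most one of its own sets meeting $K$. Start with $K=I$ and name such an element $i_{|K|}$. Discard one of its sets, namely the one meeting $K$ if there is one. Then remove the element from $K$ and repeat. When $i_j$ is chosen we have $K=\{i_1,\ldots,i_j\}$, so the remaining sets satisfy \eqref{eq:order}.
\end{IEEEproof}

We can now state the main inequality.

\begin{theorem}\label{thm:ordered}
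Let $1\leq u\leq n$ and $v\geq2$. Over any field, a $(u,v)$-ordered-batch code of dimension $n$ and redundancy $r$ has $r\geq v$ and
\begin{equation}\label{eq:main}
\binom{r-v+2}{2u}\geq\binom nu .
\end{equation}
\end{theorem}

We first describe the three ideas in the proof and their origins. The first is that deleting a coordinate destroys at most one of several disjoint recovering sets. This is a standard observation about PIR and batch codes; see \cite{FVY15,BGNY26}. The second is to write a recovery equation with the information symbols on one side and the parity symbols on the other. A product of equations from disjoint sets then involves only products of \emph{distinct} parity symbols. Rao and Vardy \cite{RV16} did this for two factors. The third is to take two equations for each $i\in I$ and to recognize $I$ from the term in which every index appears twice. This idea is due to Li and Wootters \cite{LW21}, and its polynomial form, with acyclicity preventing cancellation, is due to Alrabiah and Guruswami \cite{AG21}. What we add is the observation that these ideas together give the bound for all $v$, with a fixed set of parity coordinates in place of the random subspace of \cite{KE}.

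\begin{IEEEproof}[Proof of Theorem \ref{thm:ordered}]
A recovering set of $i$ that omits $i$ must contain a parity coordinate, so $r\geq v$. Fix a set $Z$ of $v-2$ parity coordinates, let $T$ be the set of the other $r-v+2$ parity coordinates, and put
\[
W=\Span\Big\{\prod_{k\in S}y_k\;:\;S\in\binom T{2u}\Big\}\subseteq\F[x_1,\ldots,x_n].
\]
Since $\dim W\leq\binom{r-v+2}{2u}$, it suffices to find $\binom nu$ linearly independent polynomials in $W$.

Let $I\in\binom{[n]}u$, with an ordering and recovering sets as in Definition \ref{def:ordered}. At most $v-2$ of the $v$ disjoint sets of $i_j$ meet $Z$, so two of them, say $R_{j,1}$ and $R_{j,2}$, avoid $Z$. For $l=1,2$, write the equation that recovers $x_{i_j}$ from $R_{j,l}$ as
\begin{equation}\label{eq:two-sides}
x_{i_j}-\sum_{k\in R_{j,l}\cap[n]}c_kx_k\;=\;\sum_{k\in R_{j,l}\cap T}c_ky_k\qquad(c_k\in\F).
\end{equation}
Denote this linear form by $f_{j,l}$, and let $P_I=\prod_{j=1}^uf_{j,1}f_{j,2}$.

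The right-hand sides of \eqref{eq:two-sides} are sums over $2u$ pairwise disjoint subsets of $T$. Multiplying them shows that $P_I\in W$.

Now multiply the left-hand sides, and consider the coefficient of $\prod_{k\in J}x_k^2$ in $P_I$, where $J\in\binom{[n]}u$.
\begin{itemize}
\item If $J\neq I$, take $k\in J\setminus I$. The sets $R_{j,l}$ are disjoint, so $x_k$ occurs in at most one factor. The coefficient is $0$.
\item Let $J=I$. By \eqref{eq:order}, $x_{i_1}$ occurs only in $f_{1,1}$ and $f_{1,2}$, so it must be taken from both. Among the remaining factors, $x_{i_2}$ occurs only in $f_{2,1}$ and $f_{2,2}$, so it must be taken from both, and so on. As $x_{i_j}$ has coefficient $1$ in $f_{j,l}$, the coefficient is $1$.
\end{itemize}
Thus each $P_I$ contains a monomial that appears in none of the others, and the $\binom nu$ polynomials $P_I$ are linearly independent.
\end{IEEEproof}

Together with Proposition \ref{prop:reduce}, this gives a bound for $(s,t)$-batch codes.

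\begin{theorem}\label{thm:batch}
Let $1\leq s\leq n$ and $t\geq3s$, and put $m=\lfloor t/s\rfloor$. Over any field,
\begin{equation}\label{eq:binom}
\binom{r(s,t)-m+3}{2s}\geq\binom ns ,
\end{equation}
and consequently
\begin{equation}\label{eq:explicit}
r(s,t)\geq B+m+s-\frac72,\qquad\text{where } B=\left((2s)!\binom ns\right)^{\frac1{2s}} .
\end{equation}
\end{theorem}

\begin{IEEEproof}
By Proposition \ref{prop:reduce}, Theorem \ref{thm:ordered} applies with $u=s$ and $v=m-1\geq2$, which gives \eqref{eq:binom}. In particular, the positive integer $\rho=r(s,t)-m+3$ is at least $2s$. By the AM--GM inequality,
\[
B^{2s}\leq\rho(\rho-1)\cdots(\rho-2s+1)\leq\Big(\rho-s+\frac12\Big)^{2s},
\]
and \eqref{eq:explicit} follows.
\end{IEEEproof}

It remains to compare these inequalities with those of Kong and Elishco. Part 1 below is \cite[Theorem III.2]{KE}, freed from the hypotheses $|\F|\geq\max\{4u\binom nu,7\}$ and $uv\leq n$. Parts 2 and 3 are \cite[Theorem III.4]{KE}, where \eqref{eq:KE4} is stated for $s\to\infty$ with an additional factor $1-o(1)$. For $t=2$ in Part 2, see Remark \ref{rem:t2}.

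\begin{corollary}\label{cor:KE}
The following hold over every field.
\begin{enumerate}
\item For $1\leq u\leq n$ and $v\geq2$, a $(u,v)$-ordered-batch code of dimension $n$ and redundancy $r$ satisfies
\begin{equation}\label{eq:KE1}
\binom{r+2u+1-v}{2u}+\sum_{i=1}^u\binom{r+2u+1-v-i}{2u-i}\binom{v+i-3}{i}\geq\binom nu .
\end{equation}
\item For $t\geq3$,
\begin{equation}\label{eq:KE2}
r(1,t)\geq\sqrt{2n+t^2-3t}-\frac12 .
\end{equation}
\item For $s\geq2$ and $3s\leq t\leq n$, with $m=\lfloor t/s\rfloor$,
\begin{align}
r(s,t)&\geq\sqrt{(s!)^{\frac2s}\binom ns^{\frac1s}+\frac{(m-3)^2}4}+\frac{m-1}2-s,\label{eq:KE3}\\
r(s,t)&\geq\sqrt{\frac{sn}e+\frac{t^2}{4s^2}}+\frac t{2s}-s.\label{eq:KE4}
\end{align}
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The first term of \eqref{eq:KE1} is already at least the left-hand side of \eqref{eq:main}, and the other terms are nonnegative.

For $s=1$, inequality \eqref{eq:explicit} reads $r(1,t)+\frac12\geq\sqrt{2n}+t-2$. The square of the right-hand side is at least $2n+(t-2)^2+2(t-2)=2n+t^2-2t$, which gives \eqref{eq:KE2}.

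For Part 3 we use $\sqrt{a+b}\leq\sqrt a+\sqrt b$. Since $(s!)^2\leq(2s)!$, the right-hand side of \eqref{eq:KE3} is at most $B+m-2-s$, which is smaller than the bound in \eqref{eq:explicit}. The right-hand side of \eqref{eq:KE4} is at most $\sqrt{sn/e}+t/s-s$. As $s\leq n/3$,
\[
B^{2s}=\binom{2s}s\cdot s!\cdot n(n-1)\cdots(n-s+1)\geq2^s\Big(\frac se\Big)^s\Big(\frac n2\Big)^s,
\]
so $B\geq\sqrt{sn/e}$. Also, $m\geq(t-s+1)/s$ and $2s+\frac1s\geq\frac92$ give $m+s-\frac72\geq t/s-s$. Hence \eqref{eq:explicit} implies \eqref{eq:KE4}.
\end{IEEEproof}

\begin{remark}\label{rem:t2}
In the arXiv version of \cite{KE}, inequality \eqref{eq:KE2} is printed with the range $2\leq t\leq n$, although its proof there needs $v=t-1\geq2$. The value $t=2$ has to be excluded. The code $(x_1,\ldots,x_n,x_1+\cdots+x_n)$ is a $(1,2)$-batch code of redundancy $1$, whereas $\sqrt{2n-2}-\frac12>1$ for $n\geq3$.
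\end{remark}

\begin{remark}
We compare the proof with the earlier ones.
\begin{itemize}
\item In \cite{KE}, one factor from each pair is placed in a subspace of the dual code of dimension $r-v+2$. Finding this subspace takes a probabilistic lemma \cite[Lemma III.3]{KE} and two appendices, and it is the reason for the large field. Discarding $Z$ confines \emph{both} factors to $r-v+2$ parity symbols, which is why the sum in \eqref{eq:KE1} is not needed.
\item For $v=2$, the bound of \cite{AG21} is $\binom{r+2u-1}{2u}\geq\binom nu$, which counts all monomials of degree $2u$ in $r$ variables. Identity \eqref{eq:two-sides} lets us work in the information symbols throughout, with no generator matrix of the dual code and no change of variables. It also shows that only subsets of the parity symbols have to be counted, which gives $\binom r{2u}\geq\binom nu$.
\item For $s=1$ and $t\in\{3,4\}$, inequality \eqref{eq:binom} gives the exact binary redundancy determined in \cite{RV16}. For $s=1$ and larger $t$, it also follows from the known case $t=3$ by deleting coordinates, so we do not claim it as a new bound for PIR codes.
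\end{itemize}
\end{remark}

\section{Conclusion and further research}\label{sec:concl}

We proved the Kong--Elishco lower bound, in a stronger form and over every field, by expanding a product of recovery equations in two ways. The proof suggests two questions.
\begin{enumerate}
\item Only two recovering sets of each symbol enter the product, and each further set adds just $1$ to the bound on $r$. Can all the sets be used together? For instance, is $r(1,t)=\Omega(\sqrt{tn})$ for $3\leq t\leq n$?
\item For fixed $u$, inequality \eqref{eq:main} shows that a $(u,2)$-ordered-batch code has redundancy at least $(1-o(1))\big((2u)!/u!\big)^{1/(2u)}\sqrt n$. This is attained for $u=1$. How close is it to the truth for $u\geq2$?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{IKOS04}
Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai, ``Batch codes and their applications,'' in \emph{Proc. 36th ACM Symposium on Theory of Computing (STOC)}, 2004, pp.~262--271.

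\bibitem{FVY15}
A.~Fazeli, A.~Vardy, and E.~Yaakobi, ``PIR with low storage overhead: Coding instead of replication,'' arXiv:1505.06241, 2015.

\bibitem{KE}
X.~Kong and O.~Elishco, ``Bounds and constructions for generalized batch codes,'' \emph{IEEE Transactions on Information Theory}, 2024. Statements and numbering are cited from arXiv:2309.06806.

\bibitem{RV16}
S.~Rao and A.~Vardy, ``Lower bound on the redundancy of PIR codes,'' arXiv:1605.01869, 2016.

\bibitem{W16}
M.~Wootters, ``Linear codes with disjoint repair groups,'' manuscript, February 2016.

\bibitem{LW21}
R.~Li and M.~Wootters, ``Improved batch code lower bounds,'' arXiv:2106.02163, 2021.

\bibitem{AG21}
O.~Alrabiah and V.~Guruswami, ``Revisiting a lower bound on the redundancy of linear batch codes,'' \emph{Electronic Colloquium on Computational Complexity}, Report TR21-145, 2021.

\bibitem{BGNY26}
A.~Boruchovsky, A.~Gruica, J.~Niemann, and E.~Yaakobi, ``Serving every symbol: All-symbol PIR and batch codes,'' arXiv:2601.04041, 2026.

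\end{thebibliography}

\end{document}
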